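\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Reeb pseudo-rotations on boundaries of subcritical Stein domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Reeb flow with finitely many simple closed orbits is called a pseudo-rotation. The basic example lives on the boundary of an irrational ellipsoid, a domain whose symplectic homology vanishes. We ask whether a Liouville domain with vanishing symplectic homology, whose boundary carries a pseudo-rotation, must have the homology of a ball. The first aim of this paper is to show that the answer is negative in every dimension $2n\geq 6$, even for subcritical Stein domains. Within this class the bound on the dimension is sharp, and every projective toric manifold occurs as the homotopy type of a counterexample. The second aim is to show that the answer remains negative if the first Chern class vanishes. We obtain $3$-connected examples whose filtered symplectic homology has the same, arbitrarily large, rank at every positive action level outside the spectrum. The case of domains in $\R^{2n}$ is not settled here.
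\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $W$ be a compact connected manifold of dimension $2n$, with an exact symplectic form $d\lambda$ whose Liouville vector field exits transversally along $\partial W$. The pair $(W,\lambda)$ is a {\em Liouville domain}, and the kernel of $\lambda|_{\partial W}$ is a contact structure. Each contact form defining this structure has a Reeb flow, which we call a {\em pseudo-rotation} if it has only finitely many simple closed orbits. It is not known which contact manifolds carry such flows. We refer to M.~Abreu and L.~Macarini \cite[Section 9]{am26} for a recent discussion of this problem.

Here we consider the domains whose symplectic homology $SH(W)$ vanishes. This class contains the star-shaped domains in $\R^{2n}$ and, by a theorem of K.~Cieliebak \cite{cie02}, all subcritical Stein domains. If $SH(W)=0$, each rational homology class of $W$ produces an infinite sequence of classes in the positive equivariant symplectic homology, and these must be carried by closed Reeb orbits. J.~Kang \cite{kan13}, and later M.~Abreu, J.~Gutt, J.~Kang and L.~Macarini \cite{agkm21}, used this fact to find a second closed orbit under topological or non-degeneracy assumptions. On an irrational ellipsoid, the single homology class of the ball already uses up all the iterates of all the closed orbits. This suggests the following question.

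\begin{quote}
{\em Assume that $SH(W)=0$ and that $W$ does not have the rational homology of a ball. Does every Reeb flow on $\partial W$ have infinitely many simple closed orbits?}
\end{quote}

Two recent results point towards a positive answer. The first is due to D.~Cristofaro-Gardiner, U.~Hryniewicz, M.~Hutchings and H.~Liu \cite{chhl23a,chhl23b}. They show that a closed connected contact three-manifold with torsion first Chern class which carries a pseudo-rotation is a sphere or a lens space. A four-dimensional subcritical Stein domain is a ball with one-handles attached, so for these domains the answer is indeed positive. The second is due to E.~\c{C}ineli, V.~Ginzburg and B.~G\"urel \cite{cgg24}. For a dynamically convex pseudo-rotation on the boundary of a star-shaped domain, they show that the filtered symplectic homology $SH^{<t}$ is one-dimensional for every $t>0$. For small $t$ this group is the homology of $(W,\partial W)$, so an extension of their theorem to all domains with $SH(W)=0$ would answer the question.

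\medskip

\noindent{\bf The first aim of this paper} is to give counterexamples in every dimension $2n\geq 6$. We call a smooth connected projective variety $B\subset \CP^m$ {\em admissible} if it is invariant under a circle action
\[
[x_0:\dots:x_m]\mapsto [e^{iu_0t}x_0:\dots:e^{iu_mt}x_m]
\]
whose integer weights $u_0,\dots,u_m$ are pairwise distinct. The space $\CP^m$ itself is admissible. So is any projective toric manifold, embedded by the lattice points of its moment polytope: it is enough to choose a circle in the torus on which these finitely many characters are distinct.

A closed Reeb orbit is {\em irrationally elliptic} if all the eigenvalues of its linearized return map lie on the unit circle and none of them is a root of unity.

\begin{mainthm}
\label{main1}
Let $B\subset \CP^m$ be admissible of complex dimension $d\geq 1$, and let $n\geq d+\max\{m,d+1\}$. Then there is a subcritical Stein domain $W$ of real dimension $2n$, homotopy equivalent to $B$, whose boundary carries a Reeb flow with exactly $(n-d)\chi(B)$ simple closed orbits. All of them are irrationally elliptic.
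\end{mainthm}

For $B=\CP^1$ and any $n\geq 3$, we get a domain with the homotopy type of $S^2$ and a flow with $2n-2$ closed orbits.

\medskip

\noindent{\bf Our second result} concerns domains with $c_1(TW)=0$. This is the usual hypothesis in multiplicity theorems, because it makes symplectic homology $\Z$-graded, and the domains of Theorem \ref{main1} do not satisfy it.

\begin{mainthm}
\label{main2}
For every $k\geq 2$ there is a subcritical Stein domain $W$ of real dimension $8k-4$, with a contact form $\alpha$ for the contact structure of $\partial W$, such that:
\begin{enumerate}
\item[(a)] $W$ is homotopy equivalent to $\HP^{k-1}$. In particular, it is $3$-connected and $c_1(TW)=0$.
\item[(b)] The Reeb flow of $\alpha$ has exactly $2k^2$ simple closed orbits, all of them irrationally elliptic.
\item[(c)] $\dim SH^{<t}(W,\alpha;\Q)=k$ for every $t>0$ which is not the period of a closed orbit.
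\end{enumerate}
\end{mainthm}

The proofs are short, and they join two ideas which are not ours. The domains are complements of hyperplane sections in projective manifolds whose dual variety is not a hypersurface. Subcritical complements of this kind were studied by P.~Biran and K.~Cieliebak \cite{bc01}, and their link with dual varieties is due to P.~Biran and Y.~Jerby \cite{bj13}. We verify subcriticality by a direct computation, which also gives the homotopy type. The flows arise by composing a periodic Reeb flow with an irrational rotation. This device goes back to A.~Katok \cite{kat73}, and was developed for contact manifolds by P.~Albers, H.~Geiges and K.~Zehmisch \cite{agz18}, among others. Our contribution is to apply the two constructions to the same contact manifolds, and to draw the conclusions above.

Our results fall short of the most classical case of the question, that of hypersurfaces of restricted contact type in $\R^{2n}$. None of our domains embeds symplectically into $\R^{2n}$ (see Remark \ref{noemb}), and we do not know the answer there. Moreover, our contact manifolds are prequantization bundles, so they do not decide Question 1 of \cite{am26}.

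\numberwithin{equation}{section}

\section{The setting}

\paragraph{Stein domains.} A {\em Stein domain} is a compact complex manifold with boundary $W$, together with a strictly plurisubharmonic function $\phi$ which has $\partial W$ as its regular maximal level set. The form $\lambda=-\frac14\, d\phi\circ J$ makes $W$ a Liouville domain, and it restricts to a contact form on every regular level of $\phi$. The domain is {\em subcritical} if $\phi$ can be chosen to be a Morse function all of whose indices are smaller than $n=\dim_{\C}W$. See \cite{ce12}. Subcritical Stein domains have vanishing symplectic homology \cite{cie02}.

All our domains lie in some $\C^N$, and we start from
\[
\phi(z)=|z|^2,\qquad \lambda=\frac{i}{4}\sum_{j=1}^N \bigl(z_j\, d\bar z_j-\bar z_j\, dz_j\bigr).
\]

\paragraph{A criterion for subcriticality.} We shall use the following standard perturbation argument.

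\begin{lem}
\label{bott}
Let $(W,\phi)$ be a Stein domain of complex dimension $n$. Assume that the critical set of $\phi$ is a closed connected manifold $C$ of minima, which is non-degenerate in the sense of Morse--Bott and has real dimension smaller than $n$. Then $W$ is subcritical and deformation retracts onto $C$.
\end{lem}

\begin{proof}
By the Morse--Bott lemma, $C$ has a tubular neighborhood $\pi:U\to C$ on which $\phi=\min\phi+|\eta|^2$, where $\eta$ is the fiber variable. The negative gradient flow of $\phi$ pushes $W$ into $U$, and this yields the retraction.

Choose a Morse function $g$ on $C$, and a function $\rho$ with compact support in $U$ which equals $1$ on a neighborhood $U'$ of $C$. Set
\[
\phi_\delta:=\phi+\delta\rho\cdot (g\circ\pi).
\]
For small $\delta>0$, this function is strictly plurisubharmonic, agrees with $\phi$ near $\partial W$, and has no critical points outside $U'$. In $U'$, its derivative along the fibers vanishes only at $\eta=0$. So the critical points of $\phi_\delta$ are those of $g$. They are non-degenerate and have the same indices as for $g$, which are at most $\dim C<n$.
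\end{proof}

\section{Hyperplane sections of cones}
\label{cones}

Let $Z\subset\C^N$ be a closed set, invariant under multiplication by complex scalars, such that $Z^*:=Z\setminus\{0\}$ is a complex submanifold of dimension $n+1$. Let $\ell$ be a complex linear form on $\C^N$. We make the following assumptions:
\begin{enumerate}
\item[(Z1)] The restriction of $\ell$ to $Z^*$ has no critical points.
\item[(Z2)] There are integers $\kappa_1,\dots,\kappa_N$ such that the circle action
\[
\tau_t(z):=(e^{i\kappa_1t}z_1,\dots,e^{i\kappa_Nt}z_N)
\]
preserves both $Z$ and $\ell$.
\end{enumerate}
By (Z1), the sets
\[
V_s:=\{z\in Z^*\mid \ell(z)=s\},\qquad s\in\C,
\]
are complex manifolds of dimension $n$. The manifold $V_1$ is closed in $\C^N$. The manifold $V_0$ is a punctured cone, and its projectivization
\[
X:=V_0/\C^*\subset\CP^{N-1}
\]
is a compact complex manifold on which $\tau$ acts. We set $\Sigma_s:=V_s\cap S^{2N-1}$.

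\paragraph{The contact boundary.} We first identify the contact structure at infinity of $V_1$.

\begin{prop}
\label{gray}
If $r$ is large enough, then $W:=\{z\in V_1\mid |z|\leq r\}$ is a Stein domain, and its boundary is contactomorphic to $(\Sigma_0,\ker\lambda)$.
\end{prop}

\begin{proof}
Consider the map $(\ell,\phi):Z^*\to\C\times\R$ at a point $z\in\Sigma_0$. The differential of $\ell$ is onto by (Z1). The radial vector $z\in T_zZ^*$ satisfies
\[
d\ell[z]=\ell(z)=0,\qquad d\phi[z]=2.
\]
Hence $(\ell,\phi)$ is a submersion along $\Sigma_0$.

Since $Z\cap S^{2N-1}$ is compact, there is $s_0>0$ such that the same holds along $\Sigma_s$ for all $s\in[0,s_0]$, and these sets form a smooth family of closed manifolds. Each $\Sigma_s$ is a regular level of $\phi|_{V_s}$, so $\lambda$ restricts to a contact form on it. By Gray's stability theorem, all these contact manifolds are isomorphic.

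If $r\geq 1/s_0$, the map $z\mapsto z/r$ sends $V_1$ to $V_{1/r}$, sends $V_1\cap\{|z|=r\}$ to $\Sigma_{1/r}$, and multiplies $\lambda$ by a positive constant. Thus $r^2$ is a regular value of the proper function $\phi|_{V_1}$, and both claims follow.
\end{proof}

\paragraph{The Reeb flow.} Fix an irrational number $\epsilon$, so small that all the numbers
\[
a_j:=1+\epsilon\kappa_j
\]
are positive. Since $1$ and $\epsilon$ are linearly independent over $\Q$, for any two weights $\kappa,\kappa'$ we have
\begin{equation}
\label{irr}
\frac{1+\epsilon\kappa'}{1+\epsilon\kappa}\in\Q\quad\Longleftrightarrow\quad \kappa=\kappa'.
\end{equation}
We define a contact form on $\Sigma_0$ by
\[
\alpha:=\frac{\lambda}{h}\Big|_{\Sigma_0},\qquad\mbox{where}\quad h(z):=\frac12\sum_{j=1}^N a_j|z_j|^2 .
\]

\begin{prop}
\label{reeb}
Assume that the action $\tau$ has finitely many fixed points on $X$. Then the simple closed Reeb orbits of $\alpha$ are the fibers of $\Sigma_0\to X$ over these points, and they are irrationally elliptic.
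\end{prop}

\begin{proof}
The unitary flow $\psi_t:=e^{it}\tau_{\epsilon t}$ preserves $Z$, $\ker\ell$, $\lambda$ and $h$. Therefore it preserves $\Sigma_0$ and $\alpha$. Its generator
\[
R(z)=(ia_1z_1,\dots,ia_Nz_N)
\]
satisfies $\lambda(R)=h$, that is $\alpha(R)=1$. Cartan's formula then gives $\iota_Rd\alpha=0$, so $R$ is the Reeb vector field of $\alpha$.

A point $z$ is periodic for $\psi$ if and only if the numbers $a_j$ with $z_j\neq0$ are pairwise commensurable. By (\ref{irr}), this means that $z$ lies in a single weight space of $\tau$. Equivalently, $[z]\in X$ is a fixed point. In this case the orbit of $z$ is the fiber over $[z]$, and its minimal period is
\[
T=\frac{2\pi}{1+\epsilon\kappa},
\]
where $\kappa$ is the weight of $z$.

The contact hyperplane at such a point is $\xi_z=T_zV_0\cap(\C z)^\perp$. The tangent space of the cone $V_0$ is constant along $\C^*z$, so $\xi_z$ is invariant under the linear maps $\tau_t$. Hence it has a basis of weight vectors. Under the identification $\xi_z\cong T_{[z]}X$, the isotropy representation at $[z]$ is $e^{-i\kappa t}\tau_t$. A circle action is linearizable near a fixed point, and $[z]$ is isolated, so the weight $\kappa$ does not occur in $\xi_z$.

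The flow $\psi$ is linear, so the linearized return map is $\psi_T|_{\xi_z}$. Its eigenvalues have the form
\[
\exp\Bigl(2\pi i\,\frac{1+\epsilon\kappa'}{1+\epsilon\kappa}\Bigr),\qquad \kappa'\neq\kappa .
\]
By (\ref{irr}), they are not roots of unity.
\end{proof}

\section{Matrices of rank one and the proof of Theorem \ref{main1}}
\label{rankone}

\paragraph{The cone.} Set $l:=n-d$, so that $l\geq m$ and $l>d$. Let $\hat B\subset\C^{m+1}$ be the affine cone over $B$, and define
\[
Z:=\{x\otimes y\mid x\in\hat B,\ y\in\C^{l+1}\}\subset\C^{m+1}\otimes\C^{l+1},\qquad
\ell(x\otimes y):=\sum_{p=0}^m x_py_p .
\]
This is the cone over the Segre embedding of $B\times\CP^l$. Thus $Z^*$ is smooth of dimension $d+l+1=n+1$. If $x\neq 0$, the linear form $y\mapsto\ell(x\otimes y)$ is not zero, so (Z1) holds.

Complete the weights $u_0,\dots,u_m$ to a list $u_0,\dots,u_l$ of pairwise distinct integers. Let $\tau$ act on the coordinate $x_py_q$ with weight $u_p-u_q$. This action preserves $Z$ and $\ell$, so (Z2) holds.

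\paragraph{The topology of $W$.} Consider the projection $V_1\to B$, $x\otimes y\mapsto[x]$. If $|x|=1$, its fiber over $[x]$ is the affine space
\[
\Bigl\{x\otimes(\bar x+\eta)\ \Big|\ \eta\in\C^{l+1},\ \eta\perp\bar x\Bigr\},
\qquad\mbox{where}\quad \bar x:=(\bar x_0,\dots,\bar x_m,0,\dots,0).
\]
The point $x\otimes\bar x$ depends only on $[x]$. Taking it as the origin of the fiber, we identify $V_1$ with a smooth Hermitian vector bundle over $B$, on which
\[
\phi=1+|\eta|^2.
\]
So the critical set of $\phi|_{V_1}$ is a non-degenerate manifold of minima diffeomorphic to $B$. Its real dimension is $2d<d+l=n$. By Lemma \ref{bott}, the domain $W$ of Proposition \ref{gray} is subcritical and homotopy equivalent to $B$.

\paragraph{The closed orbits.} In this example,
\[
X=\Bigl\{([x],[y])\in B\times\CP^l\ \Big|\ \sum_{p=0}^m x_py_p=0\Bigr\}.
\]
The weights $u_q$ are pairwise distinct. Hence the fixed points of $\tau$ on $X$ are the pairs of coordinate points $([e_p],[e_q])$ with $[e_p]\in B$ and $q\neq p$.

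The coordinate points which lie in $B$ are the fixed points of the circle action on $B$, so their number is $\chi(B)$. For each of them there are $l$ choices of $q$. By Propositions \ref{gray} and \ref{reeb}, $\partial W$ carries a Reeb flow with exactly $l\chi(B)=(n-d)\chi(B)$ simple closed orbits, all irrationally elliptic. Theorem \ref{main1} is proved. \qed

\section{Decomposable bivectors}
\label{bivectors}

In this section we prove statements (a) and (b) of Theorem \ref{main2}.

\paragraph{The cone.} We label the standard basis of $\C^{2k+1}$ as $e_{-k},\dots,e_k$, and we take the Hermitian product $\langle\cdot,\cdot\rangle$ to be linear in the first entry. Consider the skew form
\[
\beta(v,w):=\sum_{p=1}^k (v_pw_{-p}-v_{-p}w_p),
\]
whose kernel is $\C e_0$. We can write $\beta(v,w)=\langle w,jv\rangle$, where $j$ is the antilinear map defined by
\[
je_0=0,\qquad je_p=e_{-p},\qquad je_{-p}=-e_p\qquad (1\leq p\leq k).
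\]
The image of $j$ is $E:=(\C e_0)^\perp$. On $E$, the map $j$ is an isometry with $j^2=-1$, so it turns $E$ into a quaternionic vector space of dimension $k$.

We endow $\Lambda^2\C^{2k+1}$ with the norm for which the vectors $e_p\wedge e_q$, $p<q$, are orthonormal, and we set
\[
Z:=\{v\wedge w\mid v,w\in\C^{2k+1}\},\qquad \ell(v\wedge w):=\beta(v,w).
\]
This is the cone over the Grassmannian $G$ of two-planes in $\C^{2k+1}$. So $Z^*$ is smooth, and $n=\dim_{\C}G=4k-2$.

Suppose that $d\ell$ vanishes on the tangent space of $Z^*$ at $v\wedge w$. Varying $v$ and $w$ separately, we find that both lie in the kernel of $\beta$. This is impossible, because they are linearly independent and the kernel is a line. Hence (Z1) holds.

The action $e_p\mapsto e^{ipt}e_p$ preserves $\beta$. So the induced action $\tau$ on bivectors satisfies (Z2).

\paragraph{The topology of $W$.} The manifold $V_1$ is identified with the open set of planes $\Pi\in G$ on which $\beta$ does not vanish. If $v,w$ is any basis of such a plane, then
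\begin{equation}
\label{phi}
\phi(\Pi)=\frac{|v\wedge w|^2}{|\beta(v,w)|^2}.
\end{equation}

\begin{lem}
\label{quat}
The critical set of $\phi|_{V_1}$ is the manifold $C\cong\HP^{k-1}$ of quaternionic lines in $E$. It consists of minima and is non-degenerate in the sense of Morse--Bott.
\end{lem}

\begin{proof}
Let $v,w$ be an orthonormal basis of $\Pi\in V_1$. Since $|\beta(v,w)|\leq|jv|\leq1$, we have $\phi\geq1$. Equality holds on $C$, as we see by taking $w=jv$. So $C$ consists of minima.

Conversely, let $\Pi$ be a critical point, and let $z\in\Pi^\perp$. Replacing $w$ by $w+tz$ changes the numerator in (\ref{phi}) only to second order in $t$. Therefore
\[
\mathrm{Re}\,\bigl(\overline{\beta(v,w)}\,\beta(v,z)\bigr)=0.
\]
The same holds with $iz$ in place of $z$, and $\beta(v,w)\neq0$. Hence $\langle z,jv\rangle=\beta(v,z)=0$ for every $z\in\Pi^\perp$, that is $jv\in\Pi$. Moreover,
\[
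\langle v,jv\rangle=\beta(v,v)=0,\qquad \langle w,jv\rangle=\beta(v,w)\neq 0,
\]
so $jv$ is a non-zero multiple of $w$. In the same way, $jw$ is a non-zero multiple of $v$. Thus $\Pi$ is contained in the image $E$ of $j$ and is $j$-invariant. This means that $\Pi\in C$.

It remains to compute the Hessian. The compact group $Sp(k)$ preserves $\beta$ and the norm, and it acts transitively on $C$. So it is enough to consider the plane $\Pi_0$ spanned by $e_1$ and $e_{-1}$. A chart of $G$ around $\Pi_0$ is given by the planes spanned by
\[
v=e_1+a,\qquad w=e_{-1}+b,\qquad a,b\in\Pi_0^\perp.
\]
In this chart,
\[
\beta(v,w)=1+\langle b,ja\rangle,\qquad |v\wedge w|^2=(1+|a|^2)(1+|b|^2)-|\langle a,b\rangle|^2 .
\]
Let $a_0$ be the component of $a$ along $e_0$, so that $|a|^2=|ja|^2+|a_0|^2$. Up to terms of order four, we find
\[
\phi=1+|a|^2+|b|^2-2\,\mathrm{Re}\,\langle b,ja\rangle=1+|b-ja|^2+|a_0|^2 .
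\]
The kernel of the Hessian is therefore $\{a_0=0,\ b=ja\}$. Its real dimension is $4k-4$, which is the dimension of $C$.
\end{proof}

Since $4k-4<4k-2=n$, Lemma \ref{bott} applies. The domain $W$ of Proposition \ref{gray} is subcritical, has real dimension $8k-4$, and is homotopy equivalent to $\HP^{k-1}$. This proves (a).

\paragraph{The closed orbits.} The weights $-k,\dots,k$ are pairwise distinct, so the fixed points of $\tau$ on $G$ are the coordinate planes. The plane spanned by $e_p$ and $e_q$ belongs to $X$ exactly when $q\neq-p$. Hence $\tau$ has
\[
\binom{2k+1}{2}-k=2k^2
\]
fixed points on $X$. Statement (b) follows from Propositions \ref{gray} and \ref{reeb}.

\section{The filtered symplectic homology and the proof of Theorem \ref{main2}}

Let $W$ and $\alpha$ be as in Section \ref{bivectors}. We realize $(\partial W,\alpha)$ as a graph in the completion of $W$, and we consider the symplectic homology of the domain which this graph bounds. All the groups have rational coefficients. For an action interval $I$ whose end-points are not periods of closed orbits, $SH^I$ denotes the filtered symplectic homology and $CH^I$ its $S^1$-equivariant version. We fix a number $\delta>0$ smaller than all the periods.

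\paragraph{Known facts.} We use the following properties, for which we refer to \cite{bo13,bo17} and \cite[Sections 2 and 3]{gg20}.
\begin{enumerate}
\item[(F1)] There is an operator $U$ of degree $-2$ on $CH^I$. It commutes with the maps in the exact sequences of action intervals, and it fits into the exact Gysin sequence
\[
\dots\to SH^I_*\to CH^I_*\stackrel{U}{\longrightarrow} CH^I_{*-2}\to SH^I_{*-1}\to\dots
\]
\item[(F2)] If $SH(W)=0$, then $CH^{(\delta,\infty)}$ is isomorphic to $H_*(W,\partial W)\otimes H_*(\CP^\infty)$, up to a shift of degrees. Under this isomorphism, $U$ is the cap product with a generator of $H^2(\CP^\infty)$.
\item[(F3)] If $\alpha$ is non-degenerate and $I\subset(\delta,\infty)$, then $CH^I$ is the homology of a complex generated by the good closed orbits with period in $I$, graded by the Conley--Zehnder index.
\end{enumerate}

\paragraph{Proof of statement (c).} Let $t>0$ not be a period. We may assume that $\delta<t$.

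By (b), the linearized return map $P$ of any closed orbit, simple or iterated, has no real eigenvalue. Hence $\det(\mathrm{Id}-P)>0$. The sign of this determinant fixes the parity of the Conley--Zehnder index, so all the closed orbits have indices of the same parity. By (F3), the long exact sequence of action intervals reduces to the short exact sequence
\begin{equation}
\label{short}
0\to CH^{(\delta,t)}\to CH^{(\delta,\infty)}\to CH^{(t,\infty)}\to0 .
\end{equation}

The first term is finite dimensional, so there the kernel and the cokernel of $U$ have the same dimension. Since $W$ is subcritical, (F2) applies to the middle term. There $U$ is onto, and its kernel has dimension
\[
\dim H_*(W,\partial W)=\dim H^*(\HP^{k-1})=k .
\]
We apply the snake lemma to the action of $U$ on (\ref{short}). It shows that $U$ is onto on $CH^{(t,\infty)}$, again with a kernel of dimension $k$. By (F1),
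\[
\dim SH^{(t,\infty)}=k.
\]
Finally, since $SH(W)=0$, the connecting homomorphism $SH^{(t,\infty)}_*\to SH^{<t}_{*-1}$ is an isomorphism. This gives (c) and completes the proof of Theorem \ref{main2}. \qed

\begin{rem}
\label{noemb}
The complex tangent bundles of our domains are not trivial, so these domains do not embed symplectically into $\R^{2n}$.

In Section \ref{rankone}, $W$ is a domain in $B\times\CP^l$ on which the line bundle $\mathcal{O}(1,1)$ is trivial. If $H$ is the hyperplane class of $B$, it follows that
\[
c_1(TW)=c_1(TB)-(l+1)H.
\]
By the theorem of S.~Kobayashi and T.~Ochiai \cite{ko73}, the identity $c_1(TB)=cH$ with $H$ ample forces $c\leq d+1$. Since $l>d$, the class $c_1(TW)$ is not zero.

In Section \ref{bivectors}, let $S$ be the tautological plane bundle of $G$. On $W$, the form $\beta$ identifies $S$ with its dual, so the class of $TW$ in $K$-theory is $(2k+1)S-S\otimes S$. Hence
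\[
\mathrm{ch}_2(TW)=(2k-3)\,\mathrm{ch}_2(S).
\]
This class is not zero, because $S$ restricts to the quaternionic Hopf bundle on $\HP^{k-1}$.
\end{rem}

\end{document}
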